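\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{Ball}}
\newcommand{\clo}{\mathbb{T}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Isom}{\mathrm{Isom}}

\begin{document}

\title{On the non-minimality of cylindrical vortices:\\ a proof by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Coronel, Navas and Ponce proved that a skew product by Euclidean
isometries over a locally homogeneous compact space is never minimal. We give an elementary
proof, half a page long, that treats all dimensions at once and needs no homogeneity. A variant
of the argument covers proper metric fibers. By contrast, we show that minimal examples exist
when the fiber is an infinite-dimensional separable Hilbert space.

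\vspace{0.2cm}

\noindent{\bf MSC:} 37B05, 37B20.

\section*{Introduction}

Let $T$ be a homeomorphism of a nonempty compact metric space $X$, let $\ell \geq 1$, and let
$\Psi \colon X \to O(\R^{\ell})$ and $\rho \colon X \to \R^{\ell}$ be continuous. In the
terminology of Coronel, Navas and Ponce \cite{CNP}, the homeomorphism
$$F \colon (x,v) \longmapsto \big( T(x), \Psi(x) v + \rho(x) \big)$$
of $X \times \R^{\ell}$ is a {\em cylindrical vortex}. It is {\em minimal} if every two-sided
orbit is dense. The main result of \cite{CNP} is that this never happens, provided that $T$ is
minimal and $X$ is locally homogeneous. We give a short proof of that result, which uses neither
assumption.

\vspace{0.4cm}

\noindent{\bf Main Theorem.} {\em Every cylindrical vortex over a compact metric space has an
orbit that is not dense.}

\vspace{0.4cm}

For $\ell = 1$ and $\Psi \equiv \mathrm{Id}$, the statement goes back to Besicovitch
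\cite{besi}; see also \cite[\S 2]{MS}. The proof in \cite{CNP}, which is the only earlier one
we know for general $\Psi$, has two independent parts. In dimension 1, it adapts Besicovitch's
argument through three cases, according to the signs taken by $\Psi$. In higher dimension, it
builds invariant sets attached to infinity, in the manner of Birkhoff and P\'erez-Marco. This
is done first for a single isometry, by normal forms and induction on $\ell$, then over a
periodic orbit, and finally over $T$, by a Hausdorff limit. Homogeneity serves to approximate
$T$ by maps with periodic orbits. These invariant sets carry more information than
non-minimality, and we make no attempt to recover them.

From Besicovitch's argument (see \cite[\S 1.1]{CNP}) we keep the idea of looking at the highest
point of an excursion of an orbit. There, the excursion is translated along the fibers so as to
bring this point to height zero, a step that is unavailable for a general vortex. Instead, we
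compare the point with the unit vector {\em opposite} to it in the same fiber. If $F$ is
minimal, this vector enters the open unit ball within a bounded time, in the past or in the
future. Since distances along the fibers are preserved, it pushes the original point outwards
in doing so. This gives a maximum principle that bounds all excursions, and the theorem follows.

The complete proof is in \S \ref{proof}. The rest of the paper is not needed for it, and deals
with two problems raised in \cite[\S 1.3]{CNP}. In \S \ref{proper} we extend the theorem to
proper metric fibers, including the unbounded proper CAT(0) spaces for which it was expected
there. In \S \ref{hilbert} we give a positive answer to the question of whether a vortex with
infinite-dimensional fiber can be minimal.

\section{Non minimality in every finite dimension}
\label{proof}

Two properties of $F$ will be used, both immediate from its definition. Every iterate $F^k$,
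$k \in \Z$, maps fibers isometrically onto fibers, and one application of $F$ changes $\|v\|$ by
at most $M := \max_{x \in X} \|\rho(x)\|$.

\vspace{0.35cm}

\noindent{\it Proof of the Main Theorem.} Suppose that every orbit is dense, and let
$U := \{ (x,v) : \|v\| < 1 \}$. The open sets $F^{-k}(U)$, $k \in \Z$, cover the compact set
$\{ (x,u) : \|u\| = 1 \}$. Hence, for some $N$, those with $|k| \leq N$ already cover it.

Fix an orbit $(x_n,v_n) := F^n(x_0,v_0)$. We claim that
\begin{equation}\label{max}
\mbox{for every } n \in \Z \mbox{ there is } k \mbox{ with } |k| \leq N \mbox{ and }
\|v_{n+k}\| > \|v_n\|.
\end{equation}
Indeed, let $u := -v_n / \|v_n\|$ (any unit vector if $v_n = 0$), so that
$\|v_n - u\| = \|v_n\| + 1$. Choose $|k| \leq N$ such that $F^k(x_n,u) = (x_{n+k},u')$ lies in
$U$. Then
$$\|v_{n+k}\| \; > \; \|v_{n+k} - u'\| - 1 \; = \; \|v_n - u\| - 1 \; = \; \|v_n\|.$$

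Now let $p < q$ be two times at which the orbit is in $U$. By (\ref{max}), the maximum of
$\|v_n\|$ over $p \leq n \leq q$ can only be attained within $N$ steps of $p$ or of $q$.
Therefore,
\begin{equation}\label{bound}
\|v_n\| \leq 1 + NM \qquad \mbox{for all } p \leq n \leq q.
\end{equation}

No finite set is dense in $U$, so the orbit visits $U$ at infinitely many times. In
(\ref{bound}) we may thus let either $q \to +\infty$ or $p \to -\infty$, and we find that one
half of the orbit is bounded. The corresponding $\omega$-limit or $\alpha$-limit set is
nonempty, compact, and invariant under $F$ and $F^{-1}$. The orbit of any of its points is
bounded, hence not dense. This is a contradiction. $\hfill\square$

\section{Two other kinds of fibers}

\subsection{The case of a proper metric space}
\label{proper}

A metric space $(Y,d)$ is {\em proper} if its closed balls are compact. In such a space there
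may be nothing to play the role of the opposite vector. However, excursions can still be bounded
by following the preimages of a ball in a single fiber. We write $\B(y,r)$ for the open ball of
center $y$ and radius $r$.

\begin{prop}
Let $Y$ be a proper, noncompact metric space, and let $F(x,y) = (T(x), I(x)y)$ be a
homeomorphism of $X \times Y$ for which each $I(x)$ is an isometry of $Y$. If $X \times Y$ has
no isolated point, then $F$ is not minimal.
\end{prop}

\noindent{\it Proof.} Suppose that $F$ is minimal. Fix $(x_0,o) \in X \times Y$, and let
$U := X \times \B(o,1)$. As there are no isolated points, the orbit of $(x_0,o)$ visits $U$ at
infinitely many times. Replacing $F$ by $F^{-1}$ if necessary, we may assume that infinitely
many of them are positive. As in \S \ref{proof}, it suffices to show that the forward orbit of
$(x_0,o)$ is bounded.

Write $F^n(x_0,y) = (T^n(x_0), I_n y)$ and $c_n := I_n^{-1} o$. Then $c_0 = o$ and
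$$d(I_n y, o) = d(y,c_n), \qquad d(c_n,c_{n+1}) \leq M := \max_{x \in X} d(I(x)o,o).$$
For some $N$, the sets $F^{-k}(U)$ with $|k| \leq N$ cover the compact set
$\{ (x,y) : d(y,o) \leq M+1 \}$. Applied to the point $F^n(x_0,y)$, this gives
\begin{equation}\label{cover}
d(y,c_n) \leq M+1 \quad \Longrightarrow \quad
d(y,c_j) < 1 \ \mbox{ for some } j \mbox{ with } |j-n| \leq N.
\end{equation}

Let $A_q := \bigcup_{n=0}^{q} \B(c_n,1)$. The set
$S := \{ c_m : m \geq 0 \} \cap \B(o,NM+2)$ is totally bounded, so $S \subset A_q$ for all
large $q$. Fix such a $q$ with $d(o,c_q) < 1$. We show by induction that $c_m \in A_q$ for all
$m \geq 0$, the case $m=0$ being clear. If $c_m \in A_q$, then $d(c_{m+1},c_n) \leq M+1$ for
some $0 \leq n \leq q$. By (\ref{cover}), $d(c_{m+1},c_j) < 1$ for some
$-N \leq j \leq q+N$. If $0 \leq j \leq q$, then $c_{m+1} \in A_q$. Otherwise, $j$ is within $N$
of $0$ or of $q$, so $d(o,c_j) < NM+1$, and hence $c_{m+1} \in S \subset A_q$.

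Since $A_q$ is bounded, so is the sequence $d(I_m o,o) = d(o,c_m)$, $m \geq 0$.
$\hfill\square$

\vspace{0.35cm}

An unbounded geodesic space has no isolated point, so the proposition applies to every unbounded
proper CAT(0) space. The hypothesis on isolated points cannot be dropped, as is shown by the map
$y \mapsto y+1$ of $Y = \Z$ over a one-point base.

\subsection{The case of a Hilbert space}
\label{hilbert}

Let $\HH$ be a separable, infinite-dimensional real Hilbert space. We give the group
$\Isom(\HH)$ of maps $v \mapsto \Psi v + \rho$, with $\Psi \in O(\HH)$ and $\rho \in \HH$, the
complete metric $\|\Psi - \Psi'\| + \|\rho - \rho'\|$, where the first norm is the operator
norm. Fix an irrational $\alpha \in \clo = \R / \Z$. Each continuous map
$I \colon \clo \to \Isom(\HH)$ defines a vortex $F_I (x,v) := (x + \alpha, I(x) v)$.

\begin{prop}\label{example}
There is a continuous $I \colon \clo \to \Isom(\HH)$ such that every forward orbit of $F_I$ is
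dense in $\clo \times \HH$.
\end{prop}

We use a category argument in the closure of the coboundaries, as Glasner and Weiss \cite{GW}
do for compact fibers. The geometric input is that rotations about a remote center act almost
transitively on a given compact set. This idea is used by de Cornulier, Tessera and Valette in
\cite[\S 2]{CTV}, and we need it in the following form.

\begin{lema}\label{rotations}
Given a compact set $C \subset \HH$ and an open ball $B \subset \HH$, there is a subgroup
$K \subset \Isom(\HH)$, isomorphic as a topological group to some $SO(m)$, such that $Ku$ meets
$B$ for every $u \in C$.
\end{lema}

\noindent{\it Proof.} After a translation, $B = \B(0,\varepsilon)$ and $C \subset \B(0,r)$ for
some $r$. Choose a finite-dimensional subspace $E \neq \{0\}$ such that each $u \in C$ is within
$\varepsilon/2$ of its orthogonal projection $u'$ on $E$. Take a unit vector $e \perp E$ and a
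number $R > r^2/\varepsilon$. Let $K$ be the group of rotations of $E \oplus \R e$ about the
point $Re$, extended by the identity on the orthogonal complement. Some element of $K$ sends
$u'$ to $\big( R - \sqrt{R^2 + \|u'\|^2} \big) e$, whose norm is at most
$r^2/(2R) < \varepsilon/2$. This element sends $u$ into $B$. $\hfill\square$

\vspace{0.35cm}

\noindent{\it Proof of Proposition \ref{example}.} With the uniform metric and the pointwise
product, the continuous maps $g \colon \clo \to \Isom(\HH)$ form a complete metric space and a
topological group. Set $\partial g (x) := g(x+\alpha)^{-1} g(x)$, and let $\mathcal{C}$ be the
closure of the set of all maps $\partial g$. Since
$F_{\partial g}^n (x,v) = \big( x + n\alpha, g(x+n\alpha)^{-1} g(x) v \big)$, the closure of the
forward $F_{\partial g}$-orbit of $(x,v)$ is
\begin{equation}\label{curve}
\big\{ \big( y, \, g(y)^{-1} g(x) v \big) : y \in \clo \big\}.
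\end{equation}

Given $v \in \HH$ and a nonempty open set $W \subset \clo \times \HH$, let $\mathcal{O}(v,W)$ be
the set of $I \in \mathcal{C}$ such that the forward $F_I$-orbit of $(x,v)$ meets $W$ for
{\em every} $x \in \clo$. This set is open in $\mathcal{C}$, because $\clo$ is compact and each
$F_I^n(x,v)$ depends continuously on $(I,x)$.

To see that it is dense, we approximate a given $\partial g$. Choose an open arc $J$ and an open
ball $B$ such that $(y,g(y)^{-1}u) \in W$ for all $(y,u) \in J \times B$. Let $K$ be the group
given by Lemma \ref{rotations} for $B$ and $C := \{ g(x)v : x \in \clo \}$. By the
Hahn--Mazurkiewicz theorem, every compact connected manifold is a continuous image of $[0,1]$.
Running such a path back and forth, we get a continuous surjection $\gamma \colon \clo \to K$.
For a positive integer $q$, set $h_q(x) := \gamma(qx)$.

If $q$ is large, then $h_q(J) = K$. For each $x$ there is then $y \in J$ with
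$h_q(y)^{-1} h_q(x) g(x) v \in B$. By (\ref{curve}) applied to the product $h_q g$, this shows
that $\partial(h_q g) \in \mathcal{O}(v,W)$. Now let $q \to \infty$ along a sequence for which
$q\alpha \to 0$ in $\clo$. As $\gamma$ is uniformly continuous, $\partial h_q \to \mathrm{Id}$
uniformly, and so
$$\partial (h_q g)(x) = g(x+\alpha)^{-1} \, \partial h_q(x) \, g(x)
\longrightarrow \partial g(x)$$
uniformly. This proves the density.

By Baire's theorem, some $I$ belongs to $\mathcal{O}(v,W)$ for all $v$ in a countable dense set
$D \subset \HH$ and all $W$ in a countable base of nonempty open sets. Every point of
$\clo \times D$ then has a dense forward $F_I$-orbit. For an arbitrary $v' \in \HH$, the orbits
of $(x,v')$ and $(x,v)$ remain at distance $\|v - v'\|$, which can be made arbitrarily small with
$v \in D$. Hence the forward orbit of $(x,v')$ is dense as well. $\hfill\square$

\end{document}
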